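\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Smoothness outside a divisor]{A short proof of smoothness for Monge-Amp\`ere potentials outside a divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nezza and Lu proved that the solution of a complex Monge-Amp\`ere equation with integrable density $e^{\p^+-\p^-}$ is smooth outside a divisor when the density is. We give a short proof that works with smooth solutions and the classical maximum principle. It applies equally to semipositive and big classes.
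\end{abstract}

\maketitle

\section{Introduction}

Fix a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$ and an arbitrary divisor $D$ on $X$. We are concerned with the equation
\begin{equation}\label{eq:MA}
(\omega+dd^c\f)^n=f\omega^n,
\end{equation}
where $f\geq 0$ and $\int_X f\omega^n=\int_X\omega^n$. A function is called \emph{normalized} if its supremum on $X$ is $0$.

Yau \cite{Y78} solved \eqref{eq:MA} for smooth positive $f$. For general $f$ there is exactly one normalized solution in the class $\Ec(X,\omega)$ \cite{GZ07,Di09}, and it may be unbounded. Di Nezza and Lu \cite{DL17} studied its regularity under the following assumption, their Condition $\Hc_f$:
$$
f=e^{\p^+-\p^-}\quad\text{with $\p^\pm$ quasi-psh on $X$ and }\p^-\in L^\infty_{\rm loc}(X\setminus D).
$$
The purpose of this note is to give a simpler proof of their main theorem.

\begin{mthm}[{\cite[Theorem 1]{DL17}}]\label{thm:main}
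If $f$ is smooth and positive on $X\setminus D$ and Condition $\Hc_f$ holds, then the normalized solution $\f\in\Ec(X,\omega)$ of \eqref{eq:MA} is smooth on $X\setminus D$.
\end{mthm}

The proof also yields the bounds $\f\geq a\p^--C_a$, for every $a>0$, and $\Delta_\omega\f\leq Ce^{-2\p^-}$ found in \cite{DL17}.

The lower bound is the heart of the matter. The earlier proofs known to us start from the inequality $f\leq Ce^{-\f/a}$ on $\{\f<a\p^-\}$ and have two stages. One first bounds $\int_Xe^{-N\f}\omega^n$ for \emph{large} $N$, uniformly along a sequence of approximate solutions. One then proves an estimate of Ko{\l}odziej's type \cite{Kol98} for $L^p$ densities. In \cite{DL17} the first stage combines a stability lemma in $\Ec(X,\omega)$, the vanishing of Lelong numbers in that class, and Zeriahi's form of Skoda's theorem \cite{Zer01}. The second stage uses generalized capacities. Guedj and Lu \cite{GL21,GL23} replaced capacities by quasi-psh envelopes. Liu \cite[\S2.1]{Liu24}, whose work is closest to this note, carried out both stages by PDE methods. The $L^p$ estimate now has short proofs \cite{GL25,GSS26}, but these address the second stage. A reduction to it also underlies the recent regularity theorem of \cite{BLZ26} for bounded solutions.

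\medskip

Here both stages are replaced by one observation. Let $\mu$ be the Monge-Amp\`ere probability measure of a smooth solution, and let $g=a\p^--1$. We lower the barrier by changing the \emph{coefficient} of $g$, keeping the additive constant $t$ fixed. The sets $K_\vep=\{\f\leq(1-2\vep)g-t\}$ then satisfy, for small $\vep$,
$$
\mu(K_\vep)<\vep^{2n}\ \Longrightarrow\ \mu(K_{\vep/2})<(\vep/2)^{2n}.
$$
Indeed, the maximum principle produces a normalized $\omega$-psh function $v$ with $\vep v\leq g$ on $K_{\vep/2}$. On that set the singular density is therefore dominated by a \emph{small} power of $e^{-v}$, and the positivity of Tian's $\alpha$-invariant is enough to conclude. No $L^p$ estimate, stability result, Lelong number, capacity or envelope is involved.

A second simplification is that both of our a priori estimates allow singular weights. We can thus truncate $f$ by hand, whereas \cite{DL17} smooths $\p^\pm$ by Demailly's regularization theorem \cite{Dem94}. The theory of weak solutions enters only at the very end, through the uniqueness that is already part of the statement.

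Several ingredients are borrowed. Pairing an auxiliary Monge-Amp\`ere equation with the $\alpha$-invariant is an idea of Chen--Cheng \cite{CC21} and Guo--Phong--Tong \cite{GPT23}. Linear comparison with an auxiliary potential whose density concentrates on a sublevel set appears in \cite[\S3.3]{GL25}. Iteration over sublevel sets goes back to De Giorgi and Ko{\l}odziej. The Laplacian estimate is P\u{a}un's \cite{Pau08}, in the form of \cite{BBEGZ19,DL17}, rewritten with test functions as in viscosity theory \cite{EGZ11}.

\medskip

The same two estimates handle degenerate classes.

\begin{mthm}[{\cite[Theorem 3]{DL17}}]\label{thm:semi}
Let $\theta\geq0$ be a smooth closed $(1,1)$-form with $\int_X\theta^n>0$, and let $E$ be an effective divisor such that $\{\theta\}-c_1(E)$ is a K\"ahler class. Suppose that $f$ is smooth and positive on $X\setminus D$, that Condition $\Hc_f$ holds, and that $\int_Xf\omega^n=\int_X\theta^n$. Then the normalized solution $\f\in\Ec(X,\theta)$ of $(\theta+dd^c\f)^n=f\omega^n$ is smooth on $X\setminus(D\cup E)$.
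\end{mthm}

The finer asymptotics along normal crossing divisors in \cite[Theorem 2(a)--(c)]{DL17} are a separate matter and are not revisited.

Section \ref{sec:prelim} lists the classical results we rely on. Section \ref{sec:main} contains the two estimates and the proof of Theorem \ref{thm:main}. Theorem \ref{thm:semi} is proved in Section \ref{sec:semi}.

\section{Preliminaries}\label{sec:prelim}

We write $dd^c=i\partial\bar\partial$, $\theta_u=\theta+dd^cu$ and $\Delta_\omega u=\tr_\omega dd^cu$.

\subsection{Quasi-plurisubharmonic functions}
A function $u\not\equiv-\infty$ is quasi-psh if it is locally the sum of a psh function and a smooth one. Given a smooth closed real $(1,1)$-form $\gamma$, it is $\gamma$-psh if in addition $\gamma+dd^cu\geq0$. Such functions are upper semicontinuous, so they attain their maximum on $X$. An inequality between two of them that holds almost everywhere holds everywhere. The normalized $\gamma$-psh functions form a compact subset of $L^1(X)$. See \cite{GZ17} for these facts.

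We use the maximum principle in the following form.

\begin{lem}\label{lem:max}
Let $u$ be $\gamma$-psh and let $q$ be smooth. If $u-q$ is maximal at $x_0$, then $\gamma+dd^cq\geq0$ at $x_0$.
\end{lem}

\begin{proof}
Otherwise $\gamma+dd^cq$ is negative along a small holomorphic disc centered at $x_0$. On this disc $u-q$ is strictly subharmonic and has a finite interior maximum, which is impossible.
\end{proof}

Let $\theta\geq0$ be closed with $\int_X\theta^n>0$. The non-pluripolar measure $\theta_u^n$ of a $\theta$-psh function $u$ does not charge divisors, and it is the usual top power on any open set where $u$ is smooth. By definition, $u\in\Ec(X,\theta)$ when this measure has mass $\int_X\theta^n$. Two functions in $\Ec(X,\theta)$ with the same measure differ by a constant (\cite{Di09}, \cite[Theorem A]{BEGZ10}).

\subsection{The smooth equation}
Four classical results will be used.

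\smallskip\noindent
\textbf{Yau's theorem} \cite{Y78}. If $\theta$ is K\"ahler, every smooth positive volume form of mass $\int_X\theta^n$ equals $\theta_v^n$ for a smooth normalized $v$ with $\theta_v>0$.

\smallskip\noindent
\textbf{The H\"ormander--Tian inequality} (\cite{Ti87}, \cite[Theorem 8.11]{GZ17}). Given $C>0$, there are $\alpha,C_0>0$ such that
\begin{equation}\label{eq:alpha}
\int_Xe^{-\alpha v}\omega^n\leq C_0\quad\text{for every normalized $C\omega$-psh function $v$.}
\end{equation}

\smallskip\noindent
\textbf{The Aubin--Yau--Siu inequality} (\cite{Siu87}, \cite[Lemma 2.2]{CGP13}). There is $B\geq0$, depending only on $(X,\omega)$, such that every K\"ahler form $\eta$ with $\eta^n=e^F\omega^n$ satisfies
\begin{equation}\label{eq:AYS}
\Delta_\eta\log\tr_\omega\eta\geq\frac{\Delta_\omega F}{\tr_\omega\eta}-B\tr_\eta\omega.
\end{equation}

\smallskip\noindent
\textbf{The Evans--Krylov and Schauder estimates} (\cite{Siu87}, \cite[Chapter 14]{GZ17}). Let $w_j$ be smooth strictly psh functions on an open subset of $\C^n$. Suppose that $w_j$ and $\Delta w_j$ are locally uniformly bounded, and that $\log\det(\partial\bar\partial w_j)$ is bounded in $\Cc^k_{\rm loc}$ for all $k$. Then $w_j$ is bounded in $\Cc^k_{\rm loc}$ for all $k$.

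\section{Smoothness outside the divisor}\label{sec:main}

In the first two subsections $\theta$ is a K\"ahler form, and $\f$ and $F$ are smooth functions on $X$ with
$$
\theta_\f>0,\qquad \theta_\f^n=e^F\omega^n,\qquad \sup_X\f=0.
$$
Only the case $\theta=\omega$ is needed for Theorem \ref{thm:main}.

\subsection{Uniform estimate}

\begin{thm}\label{thm:C0}
Let $A,C>0$ and $G\in L^1(X)$. Assume that $\theta\leq C\omega$, that $\int_X\theta^n\geq1/C$, and that
$$
e^F\leq G\quad\text{and}\quad F\leq-Ag
$$
for some $\theta$-psh function $g\leq-1$. Then $\f\geq g-t$, where $t$ depends only on $(X,\omega)$, $A$, $C$ and $G$.
\end{thm}

\begin{proof}
Set $\mu=\theta_\f^n/\int_X\theta^n$, so that $\mu\leq Ce^F\omega^n$. With $\alpha,C_0$ as in \eqref{eq:alpha}, fix $0<\vep_0\leq\min(1/4,\alpha/A)$ such that
\begin{equation}\label{eq:eps}
CC_0\,e^{A-\alpha/\vep}<(\vep/2)^{2n}\quad\text{for }0<\vep\leq\vep_0.
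\end{equation}
By \eqref{eq:alpha} the set $\{\f\leq-t\}$ has volume at most $C_0e^{-\alpha t}$. Since $G$ is integrable, we can fix $t$, depending only on the stated data, with $\mu(\f\leq-t)<\vep_0^{2n}$. The sets
$$
K_\vep:=\{\f\leq(1-2\vep)g-t\},\qquad 0<\vep\leq\vep_0,
$$
are compact because $g$ is upper semicontinuous, and they lie in $\{\f\leq-t\}$. So the inequality
\begin{equation}\label{eq:small}
\mu(K_\vep)<\vep^{2n}
\end{equation}
holds for $\vep=\vep_0$. We assume it for some $\vep\leq\vep_0$ and prove it for $\vep/2$.

By \eqref{eq:small} there is a smooth $h>0$ with $\int_Xh\,d\mu=1$ and $h>\vep^{-2n}$ on $K_\vep$. Yau's theorem gives a smooth normalized $v$ with $\theta_v>0$ and $\theta_v^n=h\,\theta_\f^n$. Let $x_0$ be a maximum point of
$$
(1-2\vep)g+\vep^2v-\f.
$$
Since $(1-2\vep)g$ is $(1-\vep^2)\theta$-psh, Lemma \ref{lem:max} gives $\theta_\f\geq\vep^2\theta_v$ at $x_0$. Hence $h(x_0)\leq\vep^{-2n}$, so $x_0\notin K_\vep$. As $v\leq0$, the maximum is less than $t$. Thus
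\begin{equation}\label{eq:compare}
\f\geq(1-2\vep)g+\vep^2v-t\quad\text{on }X.
\end{equation}

On $K_{\vep/2}$ we also have $\f\leq(1-\vep)g-t$, so $\vep v\leq g\leq-1$ there. Consequently
$$
F\leq-A\vep v=(\alpha-A\vep)v-\alpha v\leq A-\alpha/\vep-\alpha v\quad\text{on }K_{\vep/2}.
$$
By \eqref{eq:alpha} and \eqref{eq:eps} we get $\mu(K_{\vep/2})\leq CC_0e^{A-\alpha/\vep}<(\vep/2)^{2n}$, as required.

Therefore \eqref{eq:small} holds for all $\vep=2^{-k}\vep_0$. The set $\{\f\leq g-t\}$ is contained in every $K_\vep$, so it is negligible for the volume form $\mu$. Hence $\f\geq g-t$ almost everywhere, and thus everywhere.
\end{proof}

\subsection{Laplacian estimate}
Let $B$ be the constant in \eqref{eq:AYS}. The weight $u$ below may be singular.

\begin{thm}\label{thm:C2}
Let $A>0$ and assume that $u$ and $u+F$ are both $\gamma$-psh, where $\gamma=A\theta-(B+1)\omega$. Then
$$
\log\tr_\omega\theta_\f+u-A\f\leq(n-1)\log(nA)+\sup_X\,(u+F-A\f).
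$$
\end{thm}

\begin{proof}
Put $T=\tr_\omega\theta_\f$, $S=\tr_{\theta_\f}\omega$ and $q=A\f-\log T$. The left-hand side is $u-q=(u+F)-(q+F)$, and we work at a point where it is maximal. Two applications of Lemma \ref{lem:max} give
$$
\beta:=A\theta_\f-(B+1)\omega-dd^c\log T\geq0\quad\text{and}\quad\beta+dd^cF\geq0.
$$
Using these inequalities, the bound $\theta_\f\leq T\omega$, and then \eqref{eq:AYS}, we find
$$
-\frac{\Delta_\omega F}{T}\leq\frac{\tr_\omega\beta}{T}\leq\tr_{\theta_\f}\beta
=nA-(B+1)S-\Delta_{\theta_\f}\log T\leq nA-S-\frac{\Delta_\omega F}{T}.
$$
Thus $S\leq nA$. If $\lambda_i$ are the eigenvalues of $\theta_\f$ relative to $\omega$, then
$$
T=e^F\sum_i\prod_{k\neq i}\lambda_k^{-1}\leq e^FS^{n-1}.
$$
So $\log T\leq F+(n-1)\log(nA)$ at the maximum point, which proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first cut off $\log f$ at the levels $\pm j$, in such a way that it becomes constant near $D$.

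\begin{lem}\label{lem:trunc}
Let $f\in L^1(X)$ be smooth and positive on $X\setminus D$ and satisfy Condition $\Hc_f$. Let $V_j>0$ converge to $\int_Xf\omega^n$. There exist $C>0$, smooth functions $F_j$ on $X$ and quasi-psh functions $\p_j\geq\p^--C$ such that:
\begin{itemize}
\item[(i)] $\p_j$ and $\p_j+F_j$ are non-positive and $C\omega$-psh;
\item[(ii)] $e^{F_j}\leq C(1+f)$ and $\int_Xe^{F_j}\omega^n=V_j$;
\item[(iii)] $F_j\to\log f$ in $\Cc^\infty_{\rm loc}(X\setminus D)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\ell=\log|s|^2\leq0$, where $s$ is a holomorphic section of a hermitian line bundle whose zero set is the support of $D$. Subtracting the same constant from $\p^+$ and $\p^-$, we may assume $\p^\pm\leq0$. Choose $C$ so that $\p^\pm$ and $\ell$ are $\frac C2\omega$-psh.

Let $M(x,y)=y+m(x-y)$ be a regularized maximum, where $m$ is smooth and convex with $m(x)=\max(x,0)$ for $|x|\geq1$. Then $\max\leq M\leq\max+1$. Moreover $M$ is convex, non-decreasing in each variable, and satisfies $M(x+c,y+c)=M(x,y)+c$. It therefore preserves $C\omega$-psh functions. So for $j\geq1$ the functions
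$$
\p_j:=M(\p^-,\p^+-j),\qquad \p_j^+:=M(\p^++\ell/j,\ \p_j-j)
$$
are $C\omega$-psh and at most $1$, and $\p_j\geq\p^-$. On $X\setminus D$,
$$
F_j:=\p_j^+-\p_j=M\big(-M(-\log f,-j)+\ell/j,\ -j\big).
$$
This formula shows that $F_j$ is smooth on $X\setminus D$, that $F_j\leq\max(\log f,0)+1$, and that $F_j=\log f+\ell/j$ on any given compact subset of $X\setminus D$ once $j$ is large.

Since $\p^+\leq\p_j+j$, we have $\p_j^+=\p_j-j$ on the neighborhood $\{\ell<-j(2j+1)\}$ of $D$. Hence $F_j$ extends smoothly across $D$ by the constant $-j$, and $\p_j+F_j=\p_j^+$ on all of $X$.

By dominated convergence, $c_j:=\log V_j-\log\int_Xe^{F_j}\omega^n$ tends to $0$. It remains to add $c_j$ to $F_j$, subtract $1+\sup_k|c_k|$ from $\p_j$, and enlarge $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:trunc} with $V_j=\int_X\omega^n$. Let $\f_j$ be the smooth normalized solution of $\omega_{\f_j}^n=e^{F_j}\omega^n$ given by Yau's theorem. All constants below are independent of $j$.

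For $0<a\leq1/C$ the function $g=a\p_j-1\leq-1$ is $\omega$-psh, and $F_j\leq-\p_j\leq-g/a$. Theorem \ref{thm:C0}, with $G=C(1+f)$, gives
\begin{equation}\label{eq:C0j}
a\p_j-C_a\leq\f_j\leq0.
\end{equation}

Now take $A=2C+B+1$ and $u=2\p_j$. Both $u$ and $u+F_j=\p_j+(\p_j+F_j)$ are $2C\omega$-psh. By \eqref{eq:C0j} with $a=1/A$,
$$
u+F_j-A\f_j\leq\p_j-A\f_j\leq AC_{1/A}.
$$
Since $\f_j\leq0$ and $\p_j\geq\p^--C$, Theorem \ref{thm:C2} yields
\begin{equation}\label{eq:C2j}
0<n+\Delta_\omega\f_j\leq C'e^{-2\p^-}.
\end{equation}

As $\p^-$ is locally bounded on $X\setminus D$, \eqref{eq:C0j} and \eqref{eq:C2j} bound $\f_j$ and $\Delta_\omega\f_j$ locally uniformly there. In view of (iii), the Evans--Krylov and Schauder estimates apply to local potentials of $\omega_{\f_j}$. A subsequence of $(\f_j)$ therefore converges in $\Cc^\infty_{\rm loc}(X\setminus D)$, and in $L^1(X)$, to a normalized $\omega$-psh function $\f_\infty$ that solves \eqref{eq:MA} on $X\setminus D$.

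The non-pluripolar measure of $\f_\infty$ does not charge $D$, so it equals $f\omega^n$ and has full mass. Thus $\f_\infty\in\Ec(X,\omega)$, and $\f_\infty=\f$ by uniqueness.
\end{proof}

Letting $j\to\infty$ in \eqref{eq:C0j} and \eqref{eq:C2j} gives the two bounds stated after Theorem \ref{thm:main}. For the first one, small values of $a$ suffice because $\p^-$ is bounded above.

\begin{rem}
This remark is not used elsewhere. The proof of Theorem \ref{thm:C0} also gives the general lower bound in \cite[Theorem 2]{DL17}, where $\f\in\Ec(X,\omega)$ and the density $f\leq e^{-Ag}$ is merely integrable. If $0<\mu(K_\vep)<\vep^{2n}$, take $h=\mathbf 1_{K_\vep}/\mu(K_\vep)$ and solve for $v$ in $\Ec(X,\omega)$ \cite{GZ07}. Let $w$ be the right-hand side of \eqref{eq:compare} and $U=\{\f<w\}\subset K_\vep$. The comparison principle $\int_U\omega_w^n\leq\int_U\omega_\f^n$ \cite[Corollary 2.3]{BEGZ10} gives $\vep^{2n}\mu(U)\leq\mu(K_\vep)\mu(U)$. So \eqref{eq:compare} holds $\mu$-almost everywhere, which is all the iteration needs. We obtain $\f\geq g-t$ $\mu$-almost everywhere, and the domination principle \cite[Proposition 5.9]{BL12} says that such an inequality holds everywhere. Finally $f\leq e^{-2A(\f+t)}$ on $K_{\vep_0}$, so $t$ may be chosen in terms of $\int_Xe^{-2A\f}\omega^n$ instead of $G$.
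\end{rem}

\section{Semipositive and big classes}\label{sec:semi}

No new estimate is required. Following Tsuji \cite{Ts88}, we add the potential of a K\"ahler current to the weights.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Let $\omega_0$ be a K\"ahler form in $\{\theta\}-c_1(E)$. The Poincar\'e--Lelong formula and the $\partial\bar\partial$-lemma provide a quasi-psh function $\rho\leq-1$, smooth outside $E$, with $\theta+dd^c\rho=\omega_0+[E]$. Rescaling $\omega$ only multiplies $f$ by a constant, so we may assume $\theta+dd^c\rho\geq\omega$.

The forms $\theta_j=\theta+\omega/j$ are K\"ahler and bounded by a fixed multiple of $\omega$. Their volumes $V_j=\int_X\theta_j^n$ decrease to $\int_X\theta^n>0$. Apply Lemma \ref{lem:trunc} with these $V_j$, and let $\f_j$ be the smooth normalized solution of $(\theta_j+dd^c\f_j)^n=e^{F_j}\omega^n$. Set
$$
A=2C+B+1,\qquad g=\p_j/A+\rho,\qquad u=2\p_j+A\rho.
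$$
Then $g\leq-1$ is $\theta_j$-psh and $F_j\leq-\p_j\leq-Ag$. Theorem \ref{thm:C0} gives $\f_j\geq g-t$ with $t$ independent of $j$.

Next, $A\theta_j+dd^cu\geq(A-2C)\omega=(B+1)\omega$, and the same holds for $u+F_j$. Since $u+F_j\leq Ag\leq A\f_j+At$, Theorem \ref{thm:C2} gives
$$
\tr_\omega(\theta_j+dd^c\f_j)\leq C'e^{-2\p^--A\rho}.
$$

Thus $\f_j$ and $\Delta_\omega\f_j$ are locally uniformly bounded on $\Omega=X\setminus(D\cup E)$. By the Evans--Krylov and Schauder estimates, a subsequence converges in $\Cc^\infty_{\rm loc}(\Omega)$ and in $L^1(X)$. The limit is a normalized $\theta$-psh function whose non-pluripolar measure is $f\omega^n$. It therefore belongs to $\Ec(X,\theta)$ and equals $\f$ by uniqueness.
\end{proof}

\end{document}
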